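\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{splemm}{Lemma}
\renewcommand{\thesplemm}{\Alph{splemm}}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Orb}{\mathcal{O}_q}
\newcommand{\Mm}{\mathbf{m}}
\newcommand{\Ja}{\mathbf{J}}
\newcommand{\BS}{\mathfrak{Bs}}

\title{The error term in the Brauer--Siegel theorem\\ for Legendre elliptic curves}
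\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Let $E_d$ be the curve $y^2=x(x+1)(x+t^d)$ over $\F_q(t)$, in odd characteristic $p$. Griffon showed that its Brauer--Siegel ratio is $1+O((\log\log d/\log d)^{1/4-\varepsilon})$. We bound the error by an absolute constant times
\[ \frac{1+\log\big(n/\lceil\log_p d\rceil\big)}{\sqrt n}, \]
where $n$ is the order of $p$ modulo $d$. For fixed $p$, the error is therefore $O((\log d)^{-1/2})$ for every $d$, is $O(\log\log d/\log d)$ for all but $O(X^{1/4+\varepsilon})$ of the $d\le X$, and is at most $d^{-1/4}$ for almost all $d$. We also find the exact maximal order of the ratio, which shows that no error term smaller than $\log\log d/\log d$ holds for all $d$. Along the powers of a prime we obtain an exact formula.

\medskip
\noindent{\it 2020 Math. Subj. Classification:} 11G05, 11G40, 14G10, 11T24, 11K38.

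\section*{Introduction}
\setcounter{section}{1}

For number fields of bounded degree, the Brauer--Siegel theorem says that the class number times the regulator has the same logarithmic size as the square root of the discriminant. Hindry and Pacheco \cite{HP} studied the corresponding question for an elliptic curve $E$ over $K=\F_q(t)$ through the ratio
\[ \BS(E/K):=\frac{\log\big(|\sha(E/K)|\cdot\Reg(E/K)\big)}{\log H(E/K)}, \]
formed from the Tate--Shafarevich group, the N\'eron--Tate regulator and the exponential differential height. This ratio is known to tend to $1$ only in special families. One of them consists of the Legendre curves
\[ E_d:\quad y^2=x(x+1)(x+t^d), \]
where $q$ is a power of an odd prime $p$ and $p\nmid d$. Their Tate--Shafarevich groups are finite, and Griffon \cite{Gri} proved that
\begin{equation}\label{eq.griffon}
\BS(E_d/K)=1+O_{q,\varepsilon}\bigg(\Big(\frac{\log\log d}{\log d}\Big)^{1/4-\varepsilon}\bigg),
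\end{equation}
as well as the one-sided bound $\BS(E_d/K)\le 1+O_q(\log\log d/\log d)$. Ulmer \cite{Ulm19} later obtained the limit by an algebraic method that covers further families. To our knowledge, \eqref{eq.griffon} is the sharpest published estimate for $E_d$.

\medskip

Our main theorem replaces \eqref{eq.griffon} by a bound which is smaller for every large $d$, which saves a power of $d$ for most $d$, and which is uniform in the ground field, including its characteristic.

\begin{theo}\label{theo.main}
There is an absolute, effective constant $C$ with the following property. Let $q$ be a power of an odd prime $p$, let $K=\F_q(t)$, and let $d\ge3$ be prime to $p$. Write $n$ for the order of $p$ modulo $d$, and put $N=\lceil\log d/\log p\rceil$, so that $1\le N\le n$. Then
\[ \big|\BS(E_d/K)-1\big|\le C\cdot\frac{1+\log(n/N)}{\sqrt n}. \]
\end{theo}

In particular, the ratio tends to $1$ along any sequence of pairs $(q,d)$ for which $n\to\infty$. In a given characteristic, the theorem has the following consequences.

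\begin{coro}\label{coro.main}
Fix an odd prime $p$ and $\varepsilon>0$. The following statements hold for $d\ge16$ prime to $p$, simultaneously for all powers $q$ of $p$.
\begin{enumerate}[(a)]
\item For every $d$, one has $\BS(E_d/K)=1+O\big(\sqrt{\log p/\log d}\,\big)$.
\item If $n\ge(\log d)^2$, then $\BS(E_d/K)=1+O(\log\log d/\log d)$. The hypothesis fails for only $O_{p,\varepsilon}(X^{1/4+\varepsilon})$ integers $d\le X$.
\item Given $B>1/2$, one has $|\BS(E_d/K)-1|\le(\log d)^{-B}$ for all but $O_{p,B,\varepsilon}(X^{\frac12-\frac1{4B}+\varepsilon})$ integers $d\le X$.
\item Outside a set of $d$ of density zero, $|\BS(E_d/K)-1|\le d^{-1/4}$. Under the Generalized Riemann Hypothesis, $d^{-1/4}$ can be replaced by $d^{-1/2+\varepsilon}$.
\end{enumerate}
\end{coro}

Next we determine how large the ratio can be, and show that the error takes both signs.

\begin{theo}\label{theo.max}
Fix $q$ and put $\nu=\log d/\log q$. As $d\to\infty$ through the integers prime to $q$,
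\begin{equation}\label{eq.max}
\BS(E_d/K)-1\le\frac{\log\nu}{\log d}\,\big(1+O(1/\nu)\big),
\end{equation}
with equality along $d=q^{2^j}+1$. The nonnegative limit points of
\[ \big(\BS(E_d/K)-1\big)\cdot\frac{\log d}{\log\log d} \]
form exactly the interval $[0,1]$. Along $d=q^k-1$, one has $\BS(E_d/K)-1\le-(\log2+o(1))/\log d$.
\end{theo}

Finally, when the prime factors of $d$ are prescribed, one can go well past a square-root saving.

\begin{theo}\label{theo.tower}
Fix $q$ and a finite set $\Sigma$ of primes different from $p$. If all prime factors of $d\ge3$ lie in $\Sigma$, then
\[ \log\big(|\sha(E_d/K)|\cdot\Reg(E_d/K)\big)=\log H(E_d/K)+O_{q,\Sigma}\big((\log d)^{|\Sigma|+1}\big). \]
The exponent is best possible when $2\in\Sigma$. For each prime $\ell\ne p$, there are positive rationals $A_1,A_2$ and an integer $c\ge0$ such that, for all large $k$,
\[ |\sha(E_{\ell^k}/K)|\cdot\Reg(E_{\ell^k}/K)=A_1A_2^k\,\ell^{\,ck(k+1)/2}\cdot H(E_{\ell^k}/K). \]
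One has $c=0$ if and only if $\ell$ and the order of $p$ modulo $\ell$ are both odd.
\end{theo}

By Theorem \ref{theo.max}, the best two-sided estimate that could hold for all $d$ is
\begin{equation}\label{eq.hope}
\BS(E_d/K)=1+O_q(\log\log d/\log d).
\end{equation}
We do not prove it in full. We obtain its upper half for all $d$, with the optimal constant, and its lower half outside the sparse set of Corollary \ref{coro.main}(b). On that set our general lower bound is the one in Theorem \ref{theo.main}; see Remark \ref{rema.limit}.

\medskip

The paper is organized as follows. Section \ref{sec.curves} uses the Birch and Swinnerton-Dyer (BSD) formula to pass to the special value of the $L$-function. Section \ref{sec.L} expresses this value by Jacobi sums, following Concei\c c\~ao, Hall and Ulmer \cite{CHU}, and bounds it from above.

The lower bound is proved in section \ref{sec.lower}. Its overall strategy is Griffon's and uses an idea of Shioda \cite{Shi}: the special value is rational, and Stickelberger's theorem bounds its denominator by the imbalance of the orbits of $p$ on $\Z/d\Z$ between the two halves of $(0,d)$. The new ingredient is Lemma \ref{lemm.analytic}, which takes the place of the equidistribution theorem of \cite{GriF}. We estimate the mean square of the imbalance by cutting its Fourier expansion at frequency $n/N$. Low frequencies are averaged over whole orbits, and high frequencies over $N$ consecutive powers of $p$, where they are almost orthogonal. The second step is a discrete form of the correlation estimates for lacunary sums found in Kac \cite{Kac}. For prime moduli, related mean squares have been studied through $L(1,\chi)$ in \cite{SS}, \cite{LM} and \cite{MS}.

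Section \ref{sec.special} treats the particular sequences in Theorems \ref{theo.max} and \ref{theo.tower}, and section \ref{sec.conclusion} completes the proofs.

\paragraph{Notations}
We write $o_b(e)$ for the order of $b$ modulo $e$, $\phi$ for Euler's function, and $\sigma_0$ for the number of divisors. Constants implied by $O$ and $\ll$ are absolute, except for the dependence shown in subscripts.

\section{The curves $E_d$}\label{sec.curves}

\begin{center}
\emph{From now on, $q=p^a$ is odd, $K=\F_q(t)$, and $d\ge3$ is prime to $p$.\\ The integers $n$ and $N$ are those of Theorem \ref{theo.main}.}
\end{center}

Let $Z_d$ be the set of $m\in\Z/d\Z$ with $2m\ne0$. For a subset $Z\subset Z_d$ stable under multiplication by $q$, let $\Orb(Z)$ be its set of orbits, and put $\theta_d=|\Orb(Z_d)|$.

\subsection{Height, Tamagawa number and torsion}

We take the reduction types from \cite[\S7]{Ulm14} and \cite[\S2.1]{Gri}. At $0$ the type is $\mathbf I_{2d}$, with local Tamagawa number $2d$. The same holds at $\infty$ if $d$ is even, whereas for odd $d$ the type there is $\mathbf I_{2d}^*$, with Tamagawa number $4$. The other bad places divide $t^d-1$ and have type $\mathbf I_2$. There are $\theta_d+1$ of them for odd $d$, and $\theta_d+2$ for even $d$. Each has Tamagawa number exactly $2$, split or not, because Galois acts trivially on a component group of order $2$. Hence
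\[ H(E_d/K)=q^{\lceil d/2\rceil},\qquad
\tau(E_d/K)=\begin{cases}16\,d\cdot2^{\theta_d}&(d\text{ odd}),\\ 16\,d^2\cdot2^{\theta_d}&(d\text{ even}),\end{cases} \]
where $\tau$ is the product of the local Tamagawa numbers. The group $E_d(K)_{\rm tors}$ has order $4$ for odd $d$ and $8$ for even $d$ \cite[Prop.~6.1]{Ulm14}.

\subsection{The BSD formula}

We normalize the N\'eron--Tate pairing to take rational values, as in \cite{Gri}. Let $r$ be the order of vanishing of $L(E_d/K,T)$ at $T=q^{-1}$, and let $L^*(E_d/K,1)$ be the value of $L(E_d/K,T)/(1-qT)^r$ at that point.

\begin{theo}[Ulmer {\cite[Cor.~11.3]{Ulm14}}]
The group $\sha(E_d/K)$ is finite, $E_d(K)$ has rank $r$, and
\[ L^*(E_d/K,1)=\frac{|\sha(E_d/K)|\cdot\Reg(E_d/K)}{H(E_d/K)}\cdot\frac{q\cdot\tau(E_d/K)}{|E_d(K)_{\rm tors}|^2}. \]
\end{theo}

It is convenient to absorb the factor $2^{\theta_d}$ into the special value. Put
\[ M_d:=2^{-\theta_d}L^*(E_d/K,1),\qquad \kappa_d:=\begin{cases}d&(d\text{ odd}),\\ d^2/4&(d\text{ even}).\end{cases} \]
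Then $M_d$ is a positive rational number, and
\begin{equation}\label{eq.BSD}
\frac{|\sha(E_d/K)|\cdot\Reg(E_d/K)}{H(E_d/K)}=\frac{M_d}{q\kappa_d},\qquad
\BS(E_d/K)-1=\frac{\log M_d-\log(q\kappa_d)}{\lceil d/2\rceil\log q}.
\end{equation}

\section{The special value in terms of Jacobi sums}\label{sec.L}

\subsection{Orbits modulo $d$}

The orbit of $m\in Z_d$ under multiplication by $q$ is denoted by $\Mm$. If $m$ has additive order $e$, then $|\Mm|=o_q(e)$. Note that $o_q(d)=n/\gcd(n,a)\ge n/a$.

\begin{lemm}\label{lemm.orbits}
\begin{enumerate}[(a)]
\item If $b$ is prime to $d$ and $e\mid d$, then $o_b(d)\le(d/e)\,o_b(e)$. In particular, $\gcd(b-1,d)\le d/o_b(d)$.
\item One has $\theta_d\ll d\cdot o_q(d)^{-2/3}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The powers of $b^{o_b(e)}$ give $o_b(d)/o_b(e)$ residues modulo $d$. They all lie among the $d/e$ residues congruent to $1$ modulo $e$, which proves (a).

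For (b), put $n'=o_q(d)$. For each $k\mid n'$, the group generated by $q$ has $\phi(k)$ elements of order $k$. By Burnside's lemma and (a),
\[ \theta_d\le\frac1{n'}\sum_{j=0}^{n'-1}\gcd(q^j-1,d)\le\frac d{n'}\sum_{k\mid n'}\frac{\phi(k)}k\le\frac{d\,\sigma_0(n')}{n'}. \]
It remains to use $\sigma_0(n')\ll n'^{\,1/3}$.
\end{proof}

\subsection{Jacobi sums and balanced integers}

Fix a valuation $v$ on $\overline\Q$ with $v(p)=1$. Identify its residue field with $\overline{\F}_p$, and let $\mathbf t:\overline{\F}_p^{\,\times}\to\overline\Q^{\,\times}$ be the Teichm\"uller character. Let $x\in\Q/\Z$ have order $e>2$ prime to $p$. Put $Q=q^{o_q(e)}=p^f$, let $\lambda$ be the quadratic character of $\F_Q^\times$, and define
\[ \Ja(x)=\sum_{y\in\F_Q\smallsetminus\{0,1\}}\mathbf t(y)^{(Q-1)x}\,\lambda(1-y)\in\Z[\zeta_e],\qquad \alpha(x)=\frac{\Ja(x)^2}{Q}. \]
It is classical that $\Ja(x)\overline{\Ja(x)}=Q$, that $\Ja(px)=\Ja(x)$, and that the automorphism $\zeta_e\mapsto\zeta_e^g$ sends $\Ja(x)$ to $\Ja(gx)$. Replacing $\lambda$ by $1$ in the sum gives $-1$, so that, as observed in \cite[\S4]{CHU},
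\begin{equation}\label{eq.mod2}
\Ja(x)\equiv1\pmod{2\Z[\zeta_e]}.
\end{equation}
Let $s:\R/\Z\to\R$ be equal to $1$ on $(0,\frac12)$, to $-1$ on $(\frac12,1)$, and to $0$ at $0$ and $\frac12$. By Stickelberger's theorem (see \cite[\S4]{Gri}), $v(\Ja(x))$ is the number of $j\in[0,f)$ with $s(p^jx)=1$. Equivalently,
\begin{equation}\label{eq.stick}
v(\alpha(x))=\sum_{j=0}^{f-1}s(p^jx).
\end{equation}

We call $e$ \emph{balanced} if $\alpha(x)=1$ for one $x$ of order $e$, and hence by conjugation for all of them. By \cite[Prop.~4.1]{CHU}, this happens if and only if the sum in \eqref{eq.stick} vanishes for all $x$ of order $e$. Thus $e$ is balanced if $-1$ is a power of $p$ modulo $e$, and is not balanced if $o_p(e)$ is odd.

\subsection{Factorization of the special value}

\begin{theo}[Concei\c c\~ao, Hall, Ulmer {\cite[Thm.~3.2.1]{CHU}}]\label{theo.L}
One has
\[ L(E_d/K,T)=\prod_{\Mm\in\Orb(Z_d)}\Big(1-\alpha(m/d)\,(qT)^{|\Mm|}\Big). \]
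\end{theo}

Let $V_d$ be the set of $m\in Z_d$ whose order is balanced, and let $S_d=Z_d\smallsetminus V_d$. The factors vanishing at $T=q^{-1}$ are those indexed by $\Orb(V_d)$, and their zeros are simple. Therefore $r=|\Orb(V_d)|$ and
\begin{equation}\label{eq.M}
M_d=\Pi_d\cdot\prod_{\Mm\in\Orb(V_d)}\frac{|\Mm|}2,\qquad\text{where}\quad
\Pi_d:=\prod_{\Mm\in\Orb(S_d)}\frac{1-\alpha(m/d)}2.
\end{equation}
It follows that $\Pi_d$ is a positive rational number. Since $|\alpha(m/d)|=1$, we have $\Pi_d\le1$.

Write $L(E_d/K,T)=\prod_i(1-z_iqT)$. There are $|Z_d|\le d$ numbers $z_i$, all of modulus $1$. By the Euler product, $-q^k\sum_iz_i^k$ is the sum of the traces of Frobenius on the fibres above the $q^k+1$ points of $\mathbb P^1(\F_{q^k})$. Hasse's bound gives
\begin{equation}\label{eq.trace}
\Big|\sum_iz_i^k\Big|\le2(q^k+1)q^{-k/2}\le3q^{k/2}\qquad(k\ge1).
\end{equation}

\subsection{Upper bounds}

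\begin{theo}\label{theo.upper}
For an absolute constant $C_1$, one has $\log M_d\le C_1\,d\log q/\sqrt n$. Moreover, if $\nu=\log d/\log q$ exceeds an absolute constant, then
\[ \log M_d\le\frac{d\log\nu}{2\nu}\,\big(1+O(1/\nu)\big). \]
\end{theo}

\begin{proof}
If $r=0$, then $M_d\le1$ and both claims hold. Otherwise, \eqref{eq.M} and the inequality between the arithmetic and geometric means give
\begin{equation}\label{eq.amgm}
\log M_d\le r\log\frac d{2r}.
\end{equation}
We have $r\le\theta_d$, and $y\log(1/y)\ll y^{3/4}$ on $(0,1]$. So Lemma \ref{lemm.orbits}(b) yields
\[ r\log(d/r)\ll d\cdot o_q(d)^{-1/2}\le d\sqrt{a/n}\le d\log q/\sqrt n. \]
This is the first claim.

For the second, we need Brumer's bound on the rank \cite[Prop.~6.9]{Bru}, whose short proof we recall. Put $Y=\lfloor2\nu\rfloor$, so that $q^{Y/2}\le d$. Exactly $r$ of the $z_i$ equal $1$, so \eqref{eq.trace} gives
\[ rY^2\le\sum_i\Big|\sum_{j=0}^{Y-1}z_i^j\Big|^2\le dY+6\sum_{k=1}^{Y-1}(Y-k)q^{k/2}=dY+O(d). \]
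Hence $r\le R:=\frac d{2\nu}(1+C_2/\nu)$ for an absolute $C_2>0$. The right-hand side of \eqref{eq.amgm} increases with $r$ on $(0,d/6]$, and $R\le d/6$ for large $\nu$. Thus $\log M_d\le R\log(d/2R)\le R\log\nu$.
\end{proof}

\section{Bounding the special value from below}\label{sec.lower}

This section contains the main estimate of the paper.

\begin{theo}\label{theo.lower}
For every odd $q$ and every $d\ge3$ prime to $q$,
\[ \frac{\log M_d}{\log H(E_d/K)}\ge-11\cdot\frac{1+\log(n/N)}{\sqrt n}. \]
The same bound holds a fortiori with $L^*(E_d/K,1)$ in place of $M_d$.
\end{theo}

\subsection{Proof of Theorem \ref{theo.lower}}

We measure the imbalance of the orbit of $m\in\Z/d\Z$ under $p$ by
\[ \beta(m):=\frac1n\sum_{j=0}^{n-1}s\Big(\frac{p^jm}d\Big). \]
The argument rests on two lemmas, proved in the next two subsections.

\begin{splemm}\label{lemm.algebraic}
One has $\displaystyle\log\Pi_d\ge-\frac{\log q}2\sum_{m\in\Z/d\Z}|\beta(m)|$.
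\end{splemm}

\begin{splemm}\label{lemm.analytic}
One has $\displaystyle\bigg(\frac1d\sum_{m\in\Z/d\Z}\beta(m)^2\bigg)^{1/2}\le9\cdot\frac{1+\log(n/N)}{\sqrt n}$.
\end{splemm}

In \eqref{eq.M}, a factor $|\Mm|/2$ is smaller than $1$ only when $(q-1)m=0$. By Lemma \ref{lemm.orbits}(a), this happens for at most $d/o_q(d)\le da/n$ values of $m$. The two lemmas and the Cauchy--Schwarz inequality now give
\[ \log M_d\ge-\frac{d\log q}2\left(9\cdot\frac{1+\log(n/N)}{\sqrt n}+\frac{2\log2}{n\log p}\right). \]
The last term in the bracket is at most $2/\sqrt n$, and $\log H(E_d/K)\ge\frac d2\log q$. The theorem follows. \qed

\subsection{The algebraic lemma}

\begin{proof}[Proof of Lemma \ref{lemm.algebraic}]
A factor of $\Pi_d$ has the form $(Q-\Ja(x)^2)/2Q$. By \eqref{eq.mod2}, it is an algebraic integer divided by a power of $p$. So $\Pi_d$ is a positive element of $\Z[1/p]$, and consequently $\Pi_d\ge p^{v(\Pi_d)}$.

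The sequence $j\mapsto s(p^jm/d)$ admits both $n$ and $a|\Mm|$ as periods. Hence \eqref{eq.stick} reads $v(\alpha(m/d))=a|\Mm|\,\beta(m)$. The function $\beta$ is constant on orbits and $v(2)=0$, so
\[ v(\Pi_d)\ge\sum_{\Mm\in\Orb(S_d)}a|\Mm|\min\{0,\beta(m)\}\ge a\sum_{m\in\Z/d\Z}\min\{0,\beta(m)\}=-\frac a2\sum_{m\in\Z/d\Z}|\beta(m)|. \]
The last equality holds because $\beta$ is odd.
\end{proof}

\subsection{The analytic lemma}

For $u\in\Z/d\Z$, let $|u|$ be the least absolute value of a representative. Give the space of functions on $\Z/d\Z$ the inner product $\langle g,h\rangle=\sum_ug(u)\overline{h(u)}$, with norm $\|\cdot\|$. The operator $Ug(u)=g(pu)$ is unitary. The operator $P=\frac1n\sum_{j=0}^{n-1}U^j$ replaces a function by its mean on each orbit of $p$. It is an orthogonal projection, and $PU=P$. We shall use the elementary bound
\begin{equation}\label{eq.tail}
\sum_{|u|>z}|u|^{-2}\le4/z\qquad(z>0).
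\end{equation}

\begin{proof}[Proof of Lemma \ref{lemm.analytic}]
Put $y=n/N\ge1$ and $W=1+\log y$. Consider the Fourier coefficients
\[ \hat s(u)=\frac1d\sum_{m\in\Z/d\Z}s(m/d)\exp(-2\pi ium/d). \]
Since $s$ is odd, $\hat s(0)=0$. The cyclic sequence $s(m/d)$ has total variation $4$, so summation by parts gives $|1-\exp(-2\pi iu/d)|\cdot|\hat s(u)|\le4/d$. The first factor is at least $4|u|/d$. Therefore $|\hat s(u)|\le1/|u|$ for $u\ne0$.

Let $g_1(u)=1/|u|$ for $1\le|u|\le y$ and $g_2(u)=1/|u|$ for $|u|>y$, both functions being zero elsewhere. The Fourier transform of $\beta$ is $P\hat s$, and $|P\hat s|\le Pg_1+Pg_2$ pointwise. By Parseval's identity,
\begin{equation}\label{eq.parseval}
\bigg(\frac1d\sum_m\beta(m)^2\bigg)^{1/2}=\|P\hat s\|\le\|Pg_1\|+\|Pg_2\|.
\end{equation}

\emph{Low frequencies.} Let $u\in\Z/d\Z$ and $k=\gcd(u,d)$. By Lemma \ref{lemm.orbits}(a), the orbit of $u$ under $p$ has $o_p(d/k)\ge n/k$ elements. They are all multiples of $k$, so the sum of $g_1$ over this orbit is at most $2\sum_{1\le j\le y/k}1/(jk)\le2W/k$. The factors $k$ cancel, and $Pg_1(u)\le2W/n$ for every $u$. Hence
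\begin{equation}\label{eq.low}
\|Pg_1\|^2=\langle Pg_1,g_1\rangle\le\frac{2W}n\sum_ug_1(u)\le\frac{4W^2}n.
\end{equation}

\emph{High frequencies.} Put $\Gamma_k=\sum_ug_2(u)g_2(p^ku)\ge0$. Since $PU=P$ and $P$ does not increase norms,
\[ \|Pg_2\|^2\le\bigg\|\frac1N\sum_{j=0}^{N-1}U^jg_2\bigg\|^2=\frac1{N^2}\sum_{0\le j,j'<N}\Gamma_{|j-j'|}\le\frac2N\sum_{k=0}^{N-1}\Gamma_k. \]
If $|u|\le d/2p^k$, then $|p^ku|=p^k|u|$. By \eqref{eq.tail}, these $u$ contribute at most $4/(yp^k)$ to $\Gamma_k$. By Cauchy--Schwarz and \eqref{eq.tail}, the remaining $u$ contribute at most
\[ \bigg(\frac4{\max\{y,\,d/2p^k\}}\bigg)^{1/2}\|g_2\|\le\frac4y\min\bigg\{1,\Big(\frac{2yp^k}d\Big)^{1/2}\bigg\}. \]
As $p^{N-1}<d$ and $p\ge3$, we have $p^k/d\le3^{-h}$ with $h=N-1-k$. Separating the $h$ with $3^h\le2y$ from the others, we find
\[ \sum_{h\ge0}\min\big\{1,(2y/3^h)^{1/2}\big\}\le1+\frac{\log2y}{\log3}+\frac1{1-3^{-1/2}}\le4+\log y. \]
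Together with $\sum_kp^{-k}\le3/2$ and $Ny=n$, this gives
\begin{equation}\label{eq.high}
\|Pg_2\|^2\le\frac2N\cdot\frac4y\Big(\frac{11}2+\log y\Big)\le\frac{44W}n.
\end{equation}
Insert \eqref{eq.low} and \eqref{eq.high} into \eqref{eq.parseval}. Since $W\ge1$, we have $2W+\sqrt{44W}\le9W$, and the lemma follows.
\end{proof}

\section{Special sequences of exponents}\label{sec.special}

In this section $q$ is fixed.

\subsection{Divisors of $q^k+1$}

\begin{prop}\label{prop.plus}
Let $k_0\ge1$ be odd, let $k=2^jk_0$, and let $d=\Phi_{2k}(q)$, where $\Phi_{2k}$ is the cyclotomic polynomial. As $j\to\infty$,
\[ \log d=\frac{\phi(k_0)}{k_0}\,k\log q+O(1),\qquad \BS(E_d/K)-1=\frac{\log k}{k\log q}+O_q\Big(\frac{k^2}d\Big). \]
\end{prop}

\begin{proof}
The first formula follows from $\Phi_{2k}(q)=q^{\phi(2k)}\prod_{h\mid2k}(1-q^{-h})^{\mu(2k/h)}$.

Since $d\mid q^k+1$, we have $V_d=Z_d$, and every orbit length divides $2k$. Let $h$ be a proper divisor of $2k$. Then $d$ divides $(q^{2k}-1)/(q^h-1)$, which is congruent to $2k/h$ modulo $q^h-1$. Hence $\gcd(d,q^h-1)\le2k$, and at most $4k^2$ elements of $Z_d$ have an orbit shorter than $2k$. By \eqref{eq.M},
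\[ \log M_d=\sum_{m\in Z_d}\frac{\log(|\Mm|/2)}{|\Mm|}=\frac{d\log k}{2k}+O(k^2). \]
Now apply \eqref{eq.BSD}, noting that $\log(q\kappa_d)\ll_qk$.
\end{proof}

\subsection{The exponents $q^k-1$}

\begin{prop}\label{prop.minus}
For $d=q^k-1$ and $k\to\infty$, one has $\BS(E_d/K)-1\le-(\log2+o(1))/\log d$.
\end{prop}

\begin{proof}
Let $e\mid d$ with $e>2q^{k/2}$. Then $s(p^j/e)=1$ for $0\le j\le ak/2$, so that $\sum_{0\le j<ak}s(p^j/e)>0$. By \eqref{eq.stick}, this sum is a multiple of $v(\alpha(1/e))$, so $e$ is not balanced. It follows that $|V_d|\le2q^{k/2}\sigma_0(d)\ll d^{2/3}$. Also, all orbit lengths divide $k$, and only $O(q^{k/2})$ elements have an orbit shorter than $k$. So the set $G=\{m\in S_d:|\Mm|=k\}$ has $d+O(d^{2/3})$ elements.

By Theorem \ref{theo.L}, $\sum_iz_i^k=\sum_{m\in Z_d}\alpha(m/d)^{k/|\Mm|}$. Thus \eqref{eq.trace} gives $\sum_{m\in G}\alpha(m/d)\ll d^{2/3}$. The mean over $G$ of $|(1-\alpha)/2|^2=(1-\operatorname{Re}\alpha)/2$ is therefore $\frac12+O(d^{-1/3})$. All factors of $\Pi_d$ have modulus at most $1$, so the concavity of the logarithm yields
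\[ \log M_d\le|V_d|+\frac1k\sum_{m\in G}\log\Big|\frac{1-\alpha(m/d)}2\Big|\le-\frac{d\log2}{2k}+O(d^{2/3}). \]
We conclude by \eqref{eq.BSD}.
\end{proof}

\subsection{Exponents with prescribed prime factors}

For $e>2$ prime to $p$, let $\Lambda(e)$ be the product of the factors in \eqref{eq.M} that come from elements of order $e$. It does not depend on the multiple $d$ of $e$, and
\begin{equation}\label{eq.levels}
M_d=\prod_{e\mid d,\ e>2}\Lambda(e),\qquad \Lambda(e)=\big(o_q(e)/2\big)^{\phi(e)/o_q(e)}\ \text{ if $e$ is balanced}.
\end{equation}
By induction, each $\Lambda(e)$ is a positive rational number.

The next lemma says that the numbers $\alpha(x)$ stabilize. For $\ell$-power towers of Fermat curves, such a stabilization was proved in \cite{AG} from identities between Gauss sums. We use instead the method of \cite[Prop.~4.1]{CHU}.

\begin{lemm}\label{lemm.stable}
Let $e>2$ be prime to $p$, and let $\ell$ be a prime factor of $e$ such that $o_q(\ell e)=\ell\,o_q(e)$. Let $x\in\Q/\Z$ have order $\ell e$. Then $\alpha(x)=\alpha(\ell x)$ if $\ell$ is odd, and $\alpha(x)=1$ if $\ell=2$.
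\end{lemm}

\begin{proof}
Put $Q=q^{o_q(e)}=p^f$. The $\ell$ powers of $Q$ modulo $\ell e$ are the residues $1+he$ with $0\le h<\ell$. So \eqref{eq.stick} gives
\[ v(\alpha(x))=\sum_{j=0}^{f-1}\sum_{h=0}^{\ell-1}s\big(p^jx+h/\ell\big). \]
Let $\psi$ be the odd $1$-periodic function equal to $z-\frac12$ on $(0,1)$. We have $s(z)=2\psi(z+\frac12)-2\psi(z)$ and $\sum_h\psi(z+h/\ell)=\psi(\ell z)$. Hence the inner sum is $s(p^j\ell x)$ if $\ell$ is odd, and $0$ if $\ell=2$. Put
\[ \omega(x)=\frac{\Ja(x)}{Q^{(\ell-1)/2}\,\Ja(\ell x)}\quad(\ell\text{ odd}),\qquad \omega(x)=\frac{\Ja(x)}Q\quad(\ell=2). \]
Then $\omega(x)^2$ equals $\alpha(x)/\alpha(\ell x)$ in the first case and $\alpha(x)$ in the second. So $v(\omega(x))=0$, and the same holds for all the conjugates $\omega(gx)$. Moreover $\omega(x)$ is a unit away from $p$, and has modulus $1$ in every complex embedding. By Kronecker's theorem it is a root of unity.

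By \eqref{eq.mod2}, $(\omega(x)-1)/2$ is an algebraic integer. If $\omega(x)\ne\pm1$, this integer is nonzero and all its conjugates have modulus less than $1$, which is impossible. Thus $\omega(x)^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.tower}]
Let $n_0$ be the order of $q$ modulo $\prod_{\ell\in\Sigma}\ell^2$. Let $D$ be the largest divisor of $q^{n_0}-1$ whose prime factors lie in $\Sigma$. Since $\ell^2\mid D$, lifting the exponent gives
\[ \ord_\ell(q^{n_0j}-1)=\ord_\ell D+\ord_\ell j\qquad(\ell\in\Sigma,\ j\ge1). \]
Let $e>2$ have all its prime factors in $\Sigma$, and put $e_0=\gcd(e,D)$, so that $e_0>2$. By this formula, $e$ divides $q^{n_0e/e_0}-1$. If $\ell\in\Sigma$ satisfies $\ord_\ell e\ge\ord_\ell D$, then $\ell e$ does not divide $q^{n_0e/e_0}-1$. In that case $o_q(\ell e)/o_q(e)$, which divides $\ell$, must equal $\ell$.

We can therefore pass from $e_0$ to $e$ by multiplying by one prime at a time, with Lemma \ref{lemm.stable} applying at each step. This gives
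\[ o_q(e)=(e/e_0)\,o_q(e_0),\qquad \phi(e)/o_q(e)=\phi(e_0)/o_q(e_0). \]
In particular, $x\mapsto(e/e_0)x$ induces a bijection from the orbits of elements of order $e$ to those of order $e_0$. By the lemma, $e$ is balanced if $e_0$ is balanced or if $e/e_0$ is even. In the remaining case $\Lambda(e)=\Lambda(e_0)$. In view of \eqref{eq.levels}, we always have
\[ -O_{q,\Sigma}(1)\le\log\Lambda(e)\le O_{q,\Sigma}(\log e). \]
As $d$ has $O_\Sigma((\log d)^{|\Sigma|})$ divisors, the first assertion follows from \eqref{eq.BSD} and \eqref{eq.levels}.

Suppose that $2\in\Sigma$, and take $d=\prod_{\ell\in\Sigma}\ell^k$ with $k$ large. At least $(k/2)^{|\Sigma|}$ divisors $e$ have all their exponents $\ge k/2$. They are balanced, and satisfy $\log\Lambda(e)\ge\log(e/2D)\gg k$. The other divisors contribute at least $-O_{q,\Sigma}(k^{|\Sigma|})$ to $\log M_d$. So the exponent $|\Sigma|+1$ is attained.

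Finally, let $\Sigma=\{\ell\}$. If $\ell$ and $o_p(\ell)$ are odd, then every $o_p(\ell^j)$ is odd and no $\ell^j$ is balanced. In that case $\Lambda(\ell^j)$ is eventually constant, and we put $c=0$. Otherwise $\ell^j$ is balanced for all large $j$. For $\ell=2$ this was just shown, and for odd $\ell$ a subgroup of even order of the cyclic group $(\Z/\ell^j\Z)^\times$ contains $-1$. We then put $c=\phi(D)/o_q(D)\ge1$. In both cases $\Lambda(\ell^j)/\ell^{cj}$ is eventually constant. Since $\kappa_{\ell^k}$ is $\ell^k$ or $4^{k-1}$, the exact formula follows from \eqref{eq.BSD} and \eqref{eq.levels}.
\end{proof}

\begin{rema}
Take $q=7$ and $\ell=3$. The sum $\Ja(1/3)$ has norm $7$ and satisfies \eqref{eq.mod2}, so it is one of $\pm2\pm\sqrt{-3}$. Thus $\Lambda(3)=3/7$. As $o_7(3^j)=3^{j-1}$, Lemma \ref{lemm.stable} gives $\Lambda(3^j)=3/7$ for all $j\ge1$. So $E_{3^k}$ has rank $0$ over $\F_7(t)$, and $|\sha(E_{3^k}/\F_7(t))|=7^{(3^k-1)/2-k}$ for every $k\ge1$.
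\end{rema}

\section{Conclusion}\label{sec.conclusion}

\begin{proof}[Proof of Theorem \ref{theo.main}]
Since $n\le d$, we have
\[ 0\le\frac{\log(q\kappa_d)}{\log H(E_d/K)}\le\frac{2+4\log d}d\ll\frac1{\sqrt n}. \]
The result now follows from \eqref{eq.BSD}, Theorem \ref{theo.lower} and the first part of Theorem \ref{theo.upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.max}]
Inequality \eqref{eq.max} follows from \eqref{eq.BSD} and the second part of Theorem \ref{theo.upper}. It shows that no limit point exceeds $1$. Proposition \ref{prop.plus} with $k_0=1$ gives the case of equality. For general odd $k_0$, the same proposition gives the limit point $\phi(k_0)/k_0$. These numbers are dense in $[0,1]$, because the sum of the reciprocals of the odd primes diverges, and the set of limit points is closed. The last assertion is Proposition \ref{prop.minus}.
\end{proof}

For the corollary, we count the moduli for which $p$ has small order by Rankin's method.

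\begin{lemm}\label{lemm.count}
Let $b>1$ and $\varepsilon>0$. The number of $d\le X$ prime to $p$ with $o_p(d)\le(\log X)^b$ is $O_{p,b,\varepsilon}(X^{\frac12-\frac1{2b}+\varepsilon})$.
\end{lemm}

\begin{proof}
We may assume that $\eta:=\frac12-\frac1{2b}+\frac\varepsilon2$ lies in $(0,\frac12)$. Let $1\le h\le(\log X)^b$. The number of divisors $d\le X$ of $p^h-1$ is at most
\[ X^\eta\prod_{\ell\mid p^h-1}(1-\ell^{-\eta})^{-1}\le X^\eta\exp\Big(O_\eta\Big(\sum_{\ell\mid p^h-1}\ell^{-\eta}\Big)\Big), \]
where $\ell$ runs over primes. For $k\mid h$, the primes with $o_p(\ell)=k$ divide $p^k-1$, so there are $O_p(k)$ of them. They are congruent to $1$ modulo $k$, so the $j$-th one exceeds $jk$. Hence
\[ \sum_{\ell\mid p^h-1}\ell^{-\eta}\ll_p\sum_{k\mid h}k^{1-2\eta}\le\sigma_0(h)\,h^{1-2\eta}. \]
Since $b(1-2\eta)<1$, this is $o(\log X)$ uniformly in $h$. Summing over $h$ gives a total of at most $X^{\eta+o(1)}$.
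\end{proof}

\begin{proof}[Proof of Corollary \ref{coro.main}]
Since $1+\log y\le2\sqrt y$ for $y\ge1$, the bound in Theorem \ref{theo.main} is at most $2C/\sqrt N$. This proves (a).

The same bound is at most $C(1+\log n)/\sqrt n$, a decreasing function of $n\ge3$. This gives the estimate in (b), and the count there is Lemma \ref{lemm.count} with $b=2$.

For (c), take $b$ slightly larger than $2B$. If $X$ is large, $d\le X$ and $n>(\log X)^b$, then the error is at most $(\log X)^{-B}\le(\log d)^{-B}$. Lemma \ref{lemm.count} counts the other $d$.

For (d), Kurlberg and Pomerance \cite[Thm.~1]{KP} prove that, for any function $\xi(d)$ tending to $0$, one has $o_p(d)\ge d^{1/2+\xi(d)}$ outside a set of density zero. The choice $\xi(d)=1/\log\log d$ makes the error $o(d^{-1/4})$. Under the Generalized Riemann Hypothesis, Kurlberg \cite{Kur} proves that $o_p(d)\ge d^{1-\varepsilon}$ outside a set of density zero, which gives the last claim.
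\end{proof}

\begin{rema}\label{rema.limit}
The exponent $1/2$ in Corollary \ref{coro.main}(a) is the best that Lemma \ref{lemm.algebraic} can give. Let $d=p^n-1$, and represent $m$ by the cyclic word of its $n$ digits in base $p$. Apart from three constant words, $s(p^jm/d)$ is $1$ or $-1$ according as the first digit of $p^jm/d$ modulo $1$ that differs from $(p-1)/2$ is smaller or larger than $(p-1)/2$. Once the positions of the digits equal to $(p-1)/2$ are fixed, $n\beta(m)$ is thus a sum of independent uniform signs, weighted by positive integers of total $n$. Khintchine's inequality gives $\frac1d\sum_m|\beta(m)|\gg n^{-1/2}$ for large $n$.

A proof of \eqref{eq.hope} for these $d$ would therefore require information on $\Pi_d$ beyond the valuations of the Jacobi sums. We leave this case open.
\end{rema}

\end{document}
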